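\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[On the inertia criterion for floating in equilibrium]
{On the inertia criterion for floating in equilibrium in every orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Floating bodies, Ulam's problem, moment of inertia}

\begin{abstract}
Ulam's Problem 19 concerns solids that float in equilibrium however they are
turned. Ryabogin characterized the convex ones by the moments of inertia of
their sections by the water surface. We give a short, self-contained proof of
this characterization for arbitrary convex bodies.
\end{abstract}

\maketitle

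\section{Introduction}

A homogeneous convex body $K$ that is lighter than water sinks until the part
below the surface has a certain volume $\delta$, the same for all orientations.
The body is in equilibrium when the center of mass of this part lies on the
vertical line through the center of mass of $K$. A Euclidean ball is in
equilibrium in every orientation, and Ulam \cite[Problem 19]{M} asked whether
any other solid has this property.

When $\delta$ is half of the volume, there is no other centrally symmetric
convex example in $\R^3$, by results of Schneider \cite{Sch} and Falconer
\cite{Fa}. In the plane, non-circular examples were found by Auerbach \cite{A}
and, for other densities, by Wegner \cite{Weg}. Ryabogin \cite{R2} constructed
non-spherical convex examples of density $\frac12$ in all dimensions $d\ge3$.
His construction rests on the following criterion, for which we give a short
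proof. The definitions are recalled in Section \ref{not}.

\begin{theorem}\label{main}
Let $K\subset\R^d$, $d\ge2$, be a convex body and let $0<\delta<\vol_d(K)$.
Then $K$ floats in equilibrium at the level $\delta$ in every orientation if and
only if the following two conditions hold.
\begin{enumerate}
\item[(i)] There is a number $I$ such that, whenever a hyperplane $H$ cuts off
volume $\delta$ from $K$ and $\Pi\subset H$ is a $(d-2)$-dimensional plane
through the center of mass of $K\cap H$, the moment of inertia of $K\cap H$
about $\Pi$ equals $I$.
\item[(ii)] The surface of centers and $K$ have the same center of mass.
\end{enumerate}
Condition \textnormal{(i)} alone implies that the surface of centers is a
sphere of radius $I/\delta$.
\end{theorem}

This contains \cite[Theorem 1]{R1}, where $d\ge3$ and the sufficiency is proved
for bodies with $C^1$ boundary. The smoothness assumption was removed in
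\cite[Appendix B]{R2}. Florentin, Sch\"utt, Werner and Zhang
\cite[Theorem 1.1]{FSWZ} proved a version in which the convex floating body of
$K$ is assumed to be $C^1$ or a point. For $d=2$, condition (i) says that the
cutting chords have equal lengths, and the result goes back to Davidov and
Auerbach; see \cite{A} and the account in \cite{R1}.

As in \cite[Corollary 1]{R1}, the theorem has a consequence for equichordal
sections.

\begin{corollary}\label{equi}
Let $d\ge3$ and let $K$ and $\delta$ be as in Theorem \ref{main}. Suppose that
there is a constant $b$ with the following property: the center of mass of any
cutting section divides every chord of the section through it into two pieces
whose lengths satisfy $\rho_+^{d+1}+\rho_-^{d+1}=b$. If \textnormal{(ii)} holds,
then $K$ floats in equilibrium at the level $\delta$ in every orientation.
\end{corollary}

The proof of the theorem in \cite{R1} studies the curvature of the surface of
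centers. It uses the three theorems of Dupin, metacenters, a regularity theorem
of Huang, Slomka and Werner \cite{HSW}, and the classification of umbilical
surfaces. The proof in \cite{FSWZ} differentiates the center of the cut-off part
along great circles, in coordinates built on the floating body, and then
recognizes a ball from its planar projections.

We also differentiate along great circles, and the formula we need (Lemma
\ref{dupin}) is not new. It is a vector form of the third theorem of Dupin
\cite{D}, \cite[Chapter XXIV]{DVP}, \cite[Theorem 2.11]{Z}, and it has a
counterpart in the study of expected shortfall \cite{BLS}. For general convex
bodies it can be reached as follows. One shows that the volume and the first
moment of a cap are continuously differentiable functions of the hyperplane
(\cite[Lemma 5]{MR}, \cite[proof of Theorem 1.2]{HSW}). One then differentiates
the water level by the implicit function theorem, as Dann, Herscovici and
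Myroshnychenko do in \cite[Lemma 1]{DHM}, and applies the chain rule.

Our simplification is that we never follow the water level. We tilt the
hyperplane about the center of mass of its section, as in the classical wedge
computation of ship hydrostatics. The resulting cap has the wrong volume, but
the error is of smaller order than the angle. Since this cap and the correct one
are \emph{nested}, the error in the first moment is just as small. Thus one
application of dominated convergence gives the formula, without even knowing
that the cutting hyperplane depends continuously on the direction. Both halves
of Theorem \ref{main} then come from the fact that a function with zero
derivative is constant. None of the results cited above is used.

Section \ref{not} contains the definitions and the statement of Lemma
\ref{dupin}, which is proved in Section \ref{pd}. Theorem \ref{main} and
Corollary \ref{equi} are deduced in Section \ref{pm}.

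\section{Notation, basic definitions and Dupin's formula}\label{not}

\subsection{Notation and basic definitions}

A convex body is a compact convex subset of $\R^d$ with non-empty interior. We
write $S^{d-1}$ for the unit sphere, $\xi^\perp$ for the subspace orthogonal to
$\xi$, and $\C(E)$ for the center of mass of a set $E$, taken with respect to
the volume of the dimension of $E$.

Fix a convex body $K$ and $\delta\in(0,\vol_d(K))$. For every $\xi\in S^{d-1}$
there is exactly one number $t(\xi)$ for which the \emph{submerged part}
$$
K^-(\xi)=\{p\in K:\ p\cdot\xi\le t(\xi)\}
$$
has volume $\delta$. The \emph{cutting hyperplane}
$H(\xi)=\{p:\ p\cdot\xi=t(\xi)\}$ meets the interior of $K$, and $K\cap H(\xi)$
is the \emph{cutting section}. We put
$$
\C(\xi)=\C(K^-(\xi)),\qquad c(\xi)=\C(K\cap H(\xi)).
$$

\begin{definition}
The body $K$ floats in equilibrium at the level $\delta$ in every orientation if
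$\C(\xi)-\C(K)$ is parallel to $\xi$ for all $\xi\in S^{d-1}$. The surface of
centers is the set $\Sc=\{\C(\xi):\ \xi\in S^{d-1}\}$.
\end{definition}

The point $\C(\Sc)$ will be used only when $\Sc$ is already known to be a
sphere. It is then the center of that sphere.

\begin{definition}
The moment of inertia of $K\cap H(\xi)$ about a $(d-2)$-dimensional plane
$\Pi\subset H(\xi)$ is $\int_{K\cap H(\xi)}\operatorname{dist}(p,\Pi)^2\,dp$.
The inertia operator of the section is the symmetric linear map
$J_\xi:\xi^\perp\to\xi^\perp$ given by
$$
J_\xi v=\int\limits_{(K\cap H(\xi))-c(\xi)}(y\cdot v)\,y\,dy.
$$
\end{definition}

The $(d-2)$-dimensional planes in $H(\xi)$ through $c(\xi)$ are the sets
$c(\xi)+(\xi^\perp\cap v^\perp)$, where $v\in\xi^\perp$ is a unit vector. The
moment about such a plane is $v\cdot J_\xi v$, which is positive. A symmetric
operator is determined by its quadratic form, so condition (i) says exactly that
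\begin{equation}\label{iso}
J_\xi v=Iv\qquad\text{for all orthonormal }\xi,v.
\end{equation}

\subsection{Dupin's formula}

For orthonormal vectors $\xi,v$ and a scalar or vector function $F$ on
$S^{d-1}$, we write
$$
\xi_s=\xi\cos s+v\sin s,\qquad
\partial_vF(\xi)=\frac{d}{ds}\Big|_{s=0}F(\xi_s).
$$
If $\partial_vF(\xi)$ exists and vanishes for all such pairs, then $F$ is
constant. Indeed, $F$ then has zero derivative at every point of every great
circle, and any two points of the sphere lie on a great circle.

\begin{lemma}\label{dupin}
For all orthonormal $\xi,v$ the derivative $\partial_v\C(\xi)$ exists, and
$$
\partial_v\C(\xi)=-\frac1\delta\,J_\xi v.
$$
\end{lemma}

\section{Proof of Dupin's formula}\label{pd}

Place the origin at $c(\xi)$, so that $H(\xi)=\xi^\perp$, and let
$D=\max_{p\in K}|p|$. Writing $p=y+z\xi$ with $y\in\xi^\perp$ and $z\in\R$,
consider for $|s|<\frac\pi2$ the tilted cap
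$$
A_s=\{p\in K:\ p\cdot\xi_s\le0\}=\{y+z\xi\in K:\ z\le-(y\cdot v)\tan s\}.
$$
In particular, $A_0=K^-(\xi)$.

Let $f$ be a continuous function on $\R^d$, and let $g$ be equal to $f$ on $K$
and to $0$ elsewhere. By Fubini's theorem,
$$
\int\limits_{A_s}f-\int\limits_{A_0}f
=\int\limits_{\xi^\perp}\Big(\int_0^{-(y\cdot v)\tan s}g(y+z\xi)\,dz\Big)dy.
$$
Divide the inner integral by $\tan s$. The quotient vanishes for $|y|>D$ and is
bounded in absolute value by $D\sup|g|$. As $s\to0$, it tends to
$-(y\cdot v)g(y)$ at every $y\notin\partial K$, since $g$ is continuous there.
This covers almost every $y\in\xi^\perp$, because $\xi^\perp$ contains an
interior point of $K$, and each ray from that point meets $\partial K$ only
once. Hence, by dominated convergence,
$$
\int\limits_{A_s}f
=\int\limits_{A_0}f-s\int\limits_{K\cap\xi^\perp}(y\cdot v)f(y)\,dy+o(s).
$$
For $f=1$ the last integral is zero, by the choice of the origin. Taking $f=1$
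and then the coordinate functions, we obtain
\begin{equation}\label{tilt}
\vol_d(A_s)=\delta+o(s),\qquad
\int\limits_{A_s}p\,dp=\delta\,\C(\xi)-sJ_\xi v+o(s).
\end{equation}

Now $A_s$ and $K^-(\xi_s)$ are cut from $K$ by half-spaces with the same outer
normal $\xi_s$, so one of them contains the other. Therefore
$$
\Big|\,\delta\,\C(\xi_s)-\int\limits_{A_s}p\,dp\,\Big|
\le D\,\big|\delta-\vol_d(A_s)\big|=o(s).
$$
Together with \eqref{tilt}, this gives
$\delta\,\C(\xi_s)=\delta\,\C(\xi)-sJ_\xi v+o(s)$. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{equi}}\label{pm}

\subsection{Proof of Theorem \ref{main}}

Place the origin at $\C(K)$.

Suppose that $K$ floats in equilibrium in every orientation. Then
$\C(\xi)=-r(\xi)\xi$, where $r(\xi)=-\C(\xi)\cdot\xi$. By Lemma \ref{dupin}, for
all orthonormal $\xi,v$,
$$
\partial_vr(\xi)=\frac1\delta\,(J_\xi v)\cdot\xi-\C(\xi)\cdot v=0,
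$$
since $J_\xi v\in\xi^\perp$ and $\C(\xi)$ is parallel to $\xi$. Thus $r$ is a
constant $R$, and $\C(\xi)=-R\xi$. Differentiating this identity by Lemma
\ref{dupin}, we get $J_\xi v=\delta Rv$. This is \eqref{iso} with $I=\delta R$,
so (i) holds and $R>0$. The surface $\Sc$ is the sphere of radius $R$ about the
origin, so (ii) holds too.

Conversely, assume (i) and put $R=I/\delta>0$. By Lemma \ref{dupin} and
\eqref{iso}, the function $F(\xi)=\C(\xi)+R\xi$ satisfies
$$
\partial_vF(\xi)=-\frac1\delta\,J_\xi v+Rv=0
$$
for all orthonormal $\xi,v$. Hence $F$ is a constant vector $a$, that is,
$\C(\xi)=a-R\xi$. So $\Sc$ is the sphere of radius $I/\delta$ about $a$. If (ii)
holds as well, then $a=\C(\Sc)=\C(K)=0$, and $\C(\xi)-\C(K)=-R\xi$ is parallel
to $\xi$ for every $\xi$. \qed

\subsection{Proof of Corollary \ref{equi}}

Fix orthonormal $\xi,v$. For $w\in S^{d-1}\cap\xi^\perp$, let $\rho(w)$ be the
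distance from $c(\xi)$ to $\partial K$ in the direction $w$. By assumption,
$\rho^{d+1}(w)+\rho^{d+1}(-w)=b$. In polar coordinates, averaging over $w$ and
$-w$, we have
$$
v\cdot J_\xi v
=\frac1{d+1}\int\limits_{S^{d-1}\cap\xi^\perp}(w\cdot v)^2\rho^{d+1}(w)\,dw
=\frac{b}{2(d+1)}\int\limits_{S^{d-1}\cap\xi^\perp}(w\cdot v)^2\,dw.
$$
The right-hand side depends only on $b$ and $d$. Hence (i) holds, and Theorem
\ref{main} applies. \qed

\end{document}
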